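\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\rmfamily}
\theoremstyle{change}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\e}{\epsilon}
\newcommand{\tr}[1]{{}^t\!#1}

\begin{document}

\begin{center}
{\large A short proof that the Weil modules lie just above the socle\\
of the 2-modular Steinberg module of the symplectic group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a theorem of Szechtman: for $q$ odd, the
Steinberg module of $\Sp_{2n}(q)$ in characteristic 2, taken modulo
its socle, contains both Weil modules of degree $(q^n-1)/2$. The
embeddings are given by matrix coefficients of the Weil
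representations of degree $q^n$.
\end{abstract}

\section{Introduction}

Let $G$ be a finite Chevalley group with Borel subgroup $B$, and let
$F$ be a field. Steinberg \cite{St} found a one-sided ideal of $FG$,
now called the Steinberg module, and proved that it is irreducible
exactly when $|G:B|$ is non-zero in $F$. In the reducible case its
structure is only partly known. Tinberg \cite{Ti} showed that the
socle is irreducible, and Gow \cite{Go} studied the other composition
factors through a filtration. Later results can be found in
\cite{Ge}.

For $G=\Sp_{2n}(q)$, with $q$ odd and $F$ of characteristic 2,
Szechtman \cite{Sz2} proved that the quotient of the Steinberg module
by its socle contains both Weil modules of degree $(q^n-1)/2$. He
builds them in stages: for a Sylow subgroup, then for $B$, then for a
maximal parabolic subgroup. He reaches $G$ by checking two identities
in the group algebra, coefficient by coefficient. We know of no other
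proof in the literature for general $n$.

We obtain the same theorem from a single homomorphism, defined on the
whole Weil representation $Y$ of degree $q^n$. Up to scalars, $Y$ has
just one non-zero $B$-invariant linear form $\delta$, and we send
$y\in Y$ to the function $gB\mapsto\delta(g^{-1}y)$. The Steinberg
module consists of the functions on $G/B$ that sum to zero over the
left cosets of each parabolic subgroup $P\supset B$ of rank one. For
our functions the sum over $P/B$ is again a $B$-invariant form in $y$,
and uniqueness forces it to be $(q+1)\delta=0$. No identity in the
group algebra has to be checked.

The ingredients have earlier sources. The submodule structure of $Y$
in characteristic 2 is known from \cite{Wa1} and \cite{GMST}; see also
\cite[\S5]{Ko}. The idea of realizing Weil modules as functions on
maximal isotropic subspaces goes back to Ward's work on quadratic
residue codes \cite{Wa2}, and for $n=2$ the corresponding permutation
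module is analyzed in \cite{LST}. Our map is also close in spirit to
the work of Guralnick and Tiep \cite{GT}, who compute the first
cohomology of an irreducible module without $B$-fixed vectors from the
permutation module on $G/B$. What we add is the uniqueness argument
above (Theorem \ref{map}).

Section 2 fixes notation. Sections 3 and 4 prove the few standard
facts that we need about the Weil and Steinberg representations, and
section 5 proves the theorem. We quote without proof only the basic
structure of $\Sp_{2n}(q)$ and the formulae that define its complex
Weil representation.

\section{Basic Notions}

\noindent{\bf The fields.} Throughout, $n\geq 1$, $q$ is a power of an
odd prime $p$, and $F$ is a field of characteristic 2 containing a
primitive $p$-th root of unity. Fix a non-trivial character
$\lambda:F_q^+\to F^*$. Every non-trivial character has the form
$\lambda[\kappa]:\alpha\mapsto\lambda(\kappa\alpha)$ with
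$\kappa\in F_q^*$. Let $N=F_q^n$ be the space of column vectors.

\medskip
\noindent{\bf The symplectic group.} The group $\Sp=\Sp_{2n}(q)$ is
generated by the block matrices
$$
x(Z)=\begin{pmatrix}1&Z\\0&1\end{pmatrix},\qquad
m(A)=\begin{pmatrix}\tr{A}^{-1}&0\\0&A\end{pmatrix},\qquad
w_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$
where $Z$ is a symmetric $n\times n$ matrix over $F_q$ and
$A\in\GL_n(q)$. The $x(Z)$ form an abelian $p$-group $Q$. Its
conjugates contain all symplectic transvections, so they generate
$\Sp$. The element $z=m(-1)$ is central.

\medskip
\noindent{\bf The Bruhat decomposition.} Let $B$ (resp.\ $U$) be the
group of all $x(Z)m(A)$ with $A$ lower triangular (resp.\ lower
unitriangular). Thus $|U|=q^{n^2}$ is odd. The Weyl group $W$ is the
group of monomial matrices in $\Sp$ modulo the diagonal ones. We write
$\ell$ for its length function, and use the same letter for an element
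of $W$ and a representative. The longest element is $w_0$. We need the
following standard facts \cite[Chapter 2]{Ca}.
\begin{itemize}
\item[(B1)] $\Sp$ is the disjoint union of the sets $BwB$, $w\in W$.
The group $U$ acts regularly on $\Omega=Bw_0B/B$.
\item[(B2)] For each simple reflection $s$, the set $P_s=B\cup BsB$ is
a subgroup, and $|P_s:B|=q+1$.
\item[(B3)] If $w\neq w_0$, there is a simple reflection $s$ with
$\ell(ws)>\ell(w)$, and then $BwBsB=BwsB$.
\end{itemize}

\section{The Weil representation of $\Sp$}

Let $\psi$ be a non-trivial complex character of $F_q^+$, and put
$\gamma=\sum_{\alpha\in F_q}\psi(\alpha^2)$, so that $\gamma^2=\pm q$.
The complex Weil representation of type $\psi$ (see \cite{Gr} or
\cite{Sz1}) acts on a space with basis $(\e_v)_{v\in N}$ by
$$
x(Z)\e_v=\psi(\tr{v}Zv)\e_v,\qquad m(A)\e_v=\pm\e_{Av},\qquad
w_0\e_v=\pm\gamma^{-n}\sum_{v'\in N}\psi(-2\,\tr{v}v')\e_{v'},
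$$
with signs that do not depend on $v$. All coefficients lie in the ring
$\mathbb{Z}[e^{2\pi i/p},1/p]$. Map this ring to $F$, choosing $\psi$
so that it becomes $\lambda$. The signs become 1. So does $\gamma$,
because its terms for $\alpha$ and $-\alpha$ cancel when
$\alpha\neq0$. The result is the Weil representation $Y=Y_\lambda$ of
$\Sp$ over $F$:
\begin{equation}\label{weil}
x(Z)\e_v=\lambda(\tr{v}Zv)\e_v,\qquad m(A)\e_v=\e_{Av},\qquad
w_0\e_v=\sum_{v'\in N}\lambda(-2\,\tr{v}v')\e_{v'}.
\end{equation}

Since $z$ is central, $1+z:\e_v\mapsto\e_v+\e_{-v}$ is an
$F\Sp$-endomorphism of $Y$. Its image $Y^+=Y^+_\lambda$ is the
\emph{Weil module of type $\lambda$ and degree $(q^n-1)/2$}. Its
kernel is $K=Y^++F\e_0$. Hence
\begin{equation}\label{top}
Y/K\cong Y^+.
\end{equation}

The next result is well known. We use the usual argument with
characters of $Q$, which also appears in \cite[\S3]{Sz2}.

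\begin{prop}\label{irr}
The module $Y^+$ is absolutely irreducible, and
$Y^+_\lambda\cong Y^+_{\lambda[\kappa]}$ if and only if $\kappa$ is a
square. So there are exactly two Weil modules of degree $(q^n-1)/2$,
up to isomorphism.
\end{prop}

\noindent{\it Proof.} Suppose that $v,v'\in N$ are non-zero and that
$\lambda(\tr{v}Zv)=\lambda(\kappa\,\tr{v'}Zv')$ for all symmetric $Z$.
Taking $Z=\alpha\,a\,\tr{a}$ with $a\in N$, and letting $\alpha$ run
through $F_q$, we get $(\tr{a}v)^2=\kappa(\tr{a}v')^2$ for all $a$.
Thus $v$ and $v'$ are annihilated by the same linear forms, and
$v=\tau v'$ with $\tau^2=\kappa$.

The case $\kappa=1$ shows that $Q$ acts on the $(q^n-1)/2$ lines
$F(\e_v+\e_{-v})$, $v\neq0$, by distinct characters. A non-zero
submodule of $Y^+$ therefore contains one of these lines. It contains
them all, since the $m(A)$ permute them transitively. The same holds
over any extension of $F$.

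An isomorphism $Y^+_\lambda\cong Y^+_{\lambda[\kappa]}$ matches the
characters of $Q$, so $\kappa$ is a square by the first paragraph.
Conversely, if $\kappa=\tau^2$ then $\e_v\mapsto\e_{\tau v}$ is an
isomorphism $Y_{\lambda[\kappa]}\to Y_\lambda$ by (\ref{weil}).\qed

For $y\in Y$, let $\delta(y)$ be the coefficient of $\e_0$ in $y$.

\begin{lem}\label{delta}
(a) The linear form $\delta$ is $B$-invariant, and every $B$-invariant
linear form $\mu$ on $Y$ equals $\mu(\e_0)\delta$.

(b) The function $g\mapsto\delta(gy)$ is constant on $\Sp$ if and only
if $y\in K$.
\end{lem}

\noindent{\it Proof.} (a) The invariance of $\delta$ is clear from
(\ref{weil}). If $v\neq0$ then some $x(Z)\in B$ multiplies $\e_v$ by a
scalar other than 1, so $\mu(\e_v)=0$.

(b) The vectors $y$ for which the function is constant form a
submodule $K'$. The group $Q$ fixes $\e_0$, so it acts trivially on
$K/Y^+$. Hence so do its conjugates, which generate $\Sp$. As $\delta$
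vanishes on $Y^+$, this gives $K\subseteq K'$. For $v\neq0$ we have
$\delta(\e_v)=0$ and $\delta(w_0\e_v)=1$, so $K'\neq Y$. Since $Y/K$
is irreducible by (\ref{top}) and Proposition \ref{irr}, it follows
that $K'=K$.\qed

In particular, $Y$ has no non-zero $\Sp$-invariant linear form, so the
trivial submodule $K/Y^+$ is not a direct summand of $Y/Y^+$. (The
splitting stated in \cite[Theorem 4.1]{Sz2} holds for the parabolic
subgroup of all $x(Z)m(A)$, but not for $\Sp$. The proof of the main
theorem there does not use it.)

\section{The Steinberg representation of $\Sp$}

The Steinberg module is the left ideal $I=F\Sp\cdot e$, where
$$
e=\sum_{w\in W}(-1)^{\ell(w)}\,w\sum_{b\in B}b.
$$
Identify an element $\sum_g f(g)g$ of $F\Sp$ with the function $f$.
Then $I$ lies in the module of all functions $f:\Sp/B\to F$, with
action $(hf)(gB)=f(h^{-1}gB)$. As $F$ has characteristic 2, the
element $e$ is the characteristic function of $\{wB\mid w\in W\}$.

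Both lemmas of this section are known. The first is the description of
$I$ as the top homology of the building \cite{So}; for Khammash's
Hecke algebra version see \cite[Remark 2.4]{Ge}. For the second see
\cite[Theorem 4.7]{Go} or \cite[\S3]{Ge}.

\begin{lem}\label{sums}
A function $f:\Sp/B\to F$ belongs to $I$ if and only if
\begin{equation}\label{zero}
\sum_{hB\subset P_s}f(ghB)=0\quad
\text{for all }g\in\Sp\text{ and all simple reflections }s.
\end{equation}
Such a function is determined by its restriction to $\Omega$.
\end{lem}

\noindent{\it Proof.} The solutions of (\ref{zero}) form an
$F\Sp$-module $I'$. By (B1) and (B2), we have $w'B\subset wP_s$ only
for $w'=w$ and $w'=ws$. So each $gP_s$ contains either none or two of
the cosets $wB$, $w\in W$. Hence $e\in I'$ and $I\subseteq I'$.

Let $0\neq f\in I'$. Choose $gB\subset BwB$ with $f(gB)\neq0$ and
$\ell(w)$ as large as possible. Suppose $w\neq w_0$, and take $s$ as
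in (B3). The cosets in $gP_s$ other than $gB$ lie in
$gBsB\subset BwsB$, where $f$ vanishes. This contradicts (\ref{zero}).
Thus restriction to $\Omega$ is injective on $I'$, and
$\dim I'\leq|U|$.

For $u\in U$, the restriction of $ue$ to $\Omega$ is the
characteristic function of the point $uw_0B$. Therefore
$\dim I\geq|U|$, and $I=I'$.\qed

\begin{lem}\label{socle}
The socle $S$ of $I$ consists of the constant functions.
\end{lem}

\noindent{\it Proof.} The constants satisfy (\ref{zero}), as $q+1$ is
even. A $U$-fixed element of $I$ is constant on $\Omega$, and hence
constant by Lemma \ref{sums}. Any non-zero submodule of $I$ contains
some $f$ with $f(B)\neq0$, since $\Sp$ is transitive on $\Sp/B$. It
then contains the $U$-fixed function $\sum_{u\in U}uf$, whose value at
$B$ is $|U|f(B)\neq0$. So every non-zero submodule contains the
constants.\qed

\section{From the Weil representation to the Steinberg representation}

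For $y\in Y$ define a function $\phi(y)$ on $\Sp/B$ by
$$
\phi(y)(gB)=\delta(g^{-1}y).
$$
It is well defined because $\delta$ is $B$-invariant. The map $\phi$
is linear and commutes with the action of $\Sp$.

\begin{thm}\label{map}
The image of $\phi$ is contained in $I$.
\end{thm}

\noindent{\it Proof.} Fix a simple reflection $s$, and put
$$
\mu(y)=\sum_{hB\subset P_s}\delta(h^{-1}y),\quad y\in Y.
$$
This linear form is $B$-invariant, since $B$ permutes the cosets
$hB\subset P_s$. For $y=\e_0$ each of the $q+1$ terms equals 1, by
Lemma \ref{delta}(b). Lemma \ref{delta}(a) now gives
$$
\mu=(q+1)\delta=0.
$$
For $f=\phi(y)$ the sum in (\ref{zero}) is $\mu(g^{-1}y)$. Hence
$\phi(y)\in I$ by Lemma \ref{sums}.\qed

Szechtman's theorem \cite[Theorem 6.7]{Sz2} follows at once.

\begin{thm}\label{main}
Suppose that $n\geq1$, that $q$ is a power of an odd prime $p$, and
that $F$ is a field of characteristic 2 with a primitive $p$-th root
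of unity. Then the socle $S$ of the Steinberg module $I$ of
$\Sp_{2n}(q)$ over $F$ is the trivial module, and each of the two
non-isomorphic Weil modules of degree $(q^n-1)/2$ is isomorphic to an
irreducible submodule of $I/S$.
\end{thm}

\noindent{\it Proof.} By Lemma \ref{socle}, $S$ is the trivial module
of constant functions. By Lemma \ref{delta}(b), the homomorphism
$\phi:Y\to I$ of Theorem \ref{map} satisfies $\phi^{-1}(S)=K$. So it
induces an embedding
$$
Y^+_\lambda\cong Y/K\hookrightarrow I/S.
$$
This holds for every non-trivial $\lambda$, and Proposition \ref{irr}
gives the rest.\qed

We close by comparing our submodules with those of \cite{Sz2}. Let
$u=x(Z)m(A)\in U$. By (\ref{weil}) and $w_0^{-1}=w_0z$, the function
$\phi(\e_v)$ takes the value $\lambda(-\tr{v}Zv)$ at $uw_0B$. Since an
element of $I$ is determined by its values on $\Omega$,
$$
\phi(\e_v)=\sum_{u=x(Z)m(A)\in U}\lambda(-\tr{v}Zv)\,ue,\quad v\in N.
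$$
For the last standard basis vector $v=v_n$, this is the generator
called $e_\chi$ in \cite{Sz2}. The two constructions therefore give
the same submodules of $I/S$. The two group algebra identities of
\cite[Theorems 6.2 and 6.6]{Sz2} are the images under $\phi$ of the
formulae for the Fourier transform of $\e_{v_n}$ in the coordinates
$n$ and $n-1$, respectively.

\end{document}
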